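# A short proof of Michalik's summability theorem for divergent Cauchy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michalik characterised the summable formal solutions of constant-coefficient moment partial differential equations with divergent Cauchy data. We give a short proof. One identity between formal power series reduces every symbol to a monomial and yields both necessity and sufficiency. The original statement is false in certain parameter ranges. We prove it for all other parameters, and give a counterexample for every excluded parameter value.

## 1. Introduction

### 1.1. Previous work

Lutz, Miyake and Schäfke [LMS] characterised the Borel summable solutions of the heat equation with convergent data. Balser [B1, B3] treated divergent data. For the moment equations of Balser and Yoshino [BY], Michalik treated convergent data in [M0] and divergent data in [M]. The main result of [M] has an analytic form, Theorem 2, and a summability form, Theorem 3. We treat both.

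I know of no other proof in this generality. The later papers [M2, MT, IM] build on the same method, which has four stages:

1. develop a calculus of pseudodifferential operators;
2. represent the solution by a double integral containing the symbol, and deform its contours;
3. ramify, factorise the equation, and apply a decomposition theorem;
4. for the converse, invert the symbols, exchange the two variables, and decompose again.

Much of this work is imported from [M0].

The proof below consists of the identity (7) and three elementary lemmas in which no symbol appears. The converse becomes the inversion of a matrix $I+O(\tau)$. No result of [M] or [M0] is used.

### 1.2. Definitions

The letters $C,c$ denote positive constants. A *kernel moment function* of order $\sigma>0$ is the moment function $\mu$ of one of Balser's kernels of order $1/\sigma$. We need only its basic properties [B2, §§5.5–5.6 and Theorem 31].

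**(K1)** One has $C^{-n-1}n!^\sigma\le\mu(n)\le C^{n+1}n!^\sigma$. The function $\mu(u/N)$ is a kernel moment function of order $\sigma/N$. Products are again kernel moment functions, and orders add. The functions $\Gamma(b+\sigma u)$, $b\ge1$, are examples.

**(K2)** Let $\sigma<2$. Then $\mu(n)=\int_0^\infty \xi^n e_\mu(\xi)\,d\xi/\xi$ along any ray in $|\arg\xi|<\pi\sigma/2$. Uniformly on the rays of a closed subsector,
$$|e_\mu(\xi)|\le C\exp(-c|\xi|^{1/\sigma}),\qquad \int|e_\mu(\xi)|\,|d\xi/\xi|\le C .$$
The entire function $E_\mu(\xi)=\sum\xi^n/\mu(n)$ is $O(\exp(C|\xi|^{1/\sigma}))$. For each $\epsilon>0$ it is bounded on $\pi\sigma/2+\epsilon\le|\arg\xi|\le\pi$.

(The uniformity in (K2) follows from Balser's ray-by-ray conditions by Phragmén–Lindelöf.)

A *moment function* of order $s\in\mathbb R$ is a quotient of two kernel moment functions whose orders differ by $s$. This includes all the moment functions of [M]. Put $\Gamma_s(u)=\Gamma(1+su)$ for $s\ge0$, and $\Gamma_s=1/\Gamma_{-s}$ for $s<0$. The transform $\mathcal B_{m,z}$ divides the coefficient of $z^u$ by $m(u)$. The derivative $\partial_{m,t}$ sends $\sum u_jt^j/m(j)$ to $\sum u_{j+1}t^j/m(j)$.

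Fix positive integers $p,\kappa,\beta$, and put $q=p/\kappa$. Fix moment functions $m_1,m_2$ of orders $s_1,s_2$. Let the symbol $\lambda(\zeta)\sim\lambda_0\zeta^q$, with $\lambda_0\ne0$, be holomorphic in $\zeta^{1/\kappa}$ for large $|\zeta|$. It is a *monomial* if $\lambda=\lambda_0\zeta^q$. For a formal series $\varphi$ write
$$\varphi(z)=\sum_{n\ge0}\frac{a_nz^{n/\kappa}}{m_2(n/\kappa)},\qquad A(x)=\sum_{n\ge0}a_nx^n,\qquad \Lambda(x)=\lambda(x^{-\kappa}).$$
Let $[\,\cdot\,]_+$ delete negative powers of $x$. Then $\partial_{m_2,z}$ acts by $A\mapsto[x^{-\kappa}A]_+$, and $\lambda(\partial_{m_2,z})$ acts by $A\mapsto[\Lambda A]_+$. The remark ending §3 compares this with the integral notation of [M].

The Cauchy problem is
$$\begin{gathered}(\partial_{m_1,t}-\lambda(\partial_{m_2,z}))^\beta u=0,\\ \partial_{m_1,t}^ju(0,z)=0\ \ (j<\beta-1),\qquad \partial_{m_1,t}^{\beta-1}u(0,z)=\lambda^{\beta-1}(\partial_{m_2,z})\varphi .\end{gathered}$$
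Its formal solution is
$$u=m_1(0)\sum_{j\ge0}\binom j{\beta-1}\frac{t^j}{m_1(j)}\,\lambda^j(\partial_{m_2,z})\varphi. \tag{1}$$
In [M], $\lambda^j(\partial_{m_2,z})$ stands both for the $j$-th iterate and for the operator with symbol $\lambda^j$. These can differ if $\lambda$ is not a polynomial in $\zeta^{1/\kappa}$. Our proof covers both readings of (1) at once.

Let $D$ denote a disc about $0$, and $\hat S_d$ the union of a disc and an infinite sector bisected by the direction $d$. The notation $\mathcal O^K(\hat S_d)$ or $\mathcal O^K(\hat S_d\times D)$ means convergence and holomorphic continuation to some such domain, with bound $C\exp(C|t|^K)$. For $\mathcal O^{K,L}$ the bound is $C\exp(C|t|^K+C|z|^L)$. Holomorphy in $z$ always means holomorphy in $z^{1/\kappa}$. A series is *$K$-summable* in direction $d$ if its $\Gamma_{1/K}$-transform lies in $\mathcal O^K(\hat S_d)$.

Fix $d\in\mathbb R$, and put
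$$\theta_l=(d+\arg\lambda_0+2\pi l)/q,\qquad 0\le l<p.$$
Conditions involving $\theta_l$ are required for all $l$.

### 1.3. Results

**Theorem A** (cf. [M, Theorem 2]). *Let $s_1=qs_2>0$ and $K>0$. Suppose that $Ks_1\ge1$ or that $\lambda$ is a monomial. The following are equivalent:*

- (i) $\varphi\in\mathcal O^{qK}(\hat S_{\theta_l})$;
- (ii) $u\in\mathcal O^K(\hat S_d\times D)$;
- (iii) *the coefficients of $z^{n/\kappa}$ in $u$, for $0\le n<p$, lie in $\mathcal O^K(\hat S_d)$.*

*If $s_1<2$, they are also equivalent to*

- (iv) $u\in\mathcal O^{K,qK}(\hat S_d\times\hat S_{\theta_l})$.

The boundary condition in [M] uses $p\beta$ coefficients, so it lies between (ii) and (iii). Unlike [M], we do not require $\lambda$ to be algebraic.

For the summability form, let $s\in\mathbb R$ satisfy $s+s_2>0$ and $1/K:=q(s+s_2)-s_1>0$. Put $v=\mathcal B_{\Gamma_{1/K},t}\mathcal B_{\Gamma_s,z}u$. The conditions of [M, Theorem 3] are:

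- (a) $\mathcal B_{\Gamma_s,z}\varphi\in\mathcal O^{qK}(\hat S_{\theta_l})$;
- (b) $v\in\mathcal O^K(\hat S_d\times D)$;
- (c) $v\in\mathcal O^{K,qK}(\hat S_d\times\hat S_{\theta_l})$;
- (d) $\mathcal B_{\Gamma_{s_1/q-s_2},z}\varphi$ is $qK$-summable in direction $\theta_l$;
- (e) for some $r>0$, $u$ is $K$-summable in direction $d$ as a series in $t$ over the Gevrey space with norm $\max_{|z|\le r}|\mathcal B_{\Gamma_s,z}(\cdot)|$.

When $s>0$ and $qs_2\ge s_1$ there are two more. They express summability in both variables in the senses of Sanz [Sz] and of Balser [B3], the latter as formulated in [M, Proposition 5]. With $u=\sum u_{jn}t^jz^{n/\kappa}$, they are:

- (f) $v\in\mathcal O^{K,1/s}(\hat S_d\times\hat S_{\theta_l})$;
- (g) $\tilde v:=\sum u_{jn}t^jz^{n/\kappa}/\Gamma(1+j/K+sn/\kappa)\in\mathcal O^{K,1/s}(\hat S_d\times\hat S_{\theta_l})$.

**Theorem B** (cf. [M, Theorem 3]). *Suppose that $s_1\ge0$ or that $\lambda$ is a monomial. Then (a), (b), (d), (e) are equivalent, and each of (c), (f), (g) implies them. Conversely, they imply (c) and (f) if $q(s+s_2)<2$, and they imply (g) if $qs_2<2$.*

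The supplementary statements of [M] for unramified data follow at once. Let $\nu$ be the denominator of $q$. The set $\{\theta_l\}$ modulo $2\pi$ is a coset of $\frac{2\pi}{q\nu}\mathbb Z$, so it is unchanged by $d\mapsto d+2\pi/\nu$. If $\varphi\in\mathbb C[[z]]$, then (i), (a) and all equivalent conditions are therefore unchanged too.

### 1.4. The restrictions are necessary

The theorems in [M] are stated without our restrictions, and in that form they are false.

For $\partial_tu=\partial_zu+u$ and $\varphi=1$ we have $u=e^t$. With $K=1/2$ and $d=0$, (i) holds and (ii) fails.

For $\partial_tu=\partial_zu$, take $\varphi=\sum n!(-z)^n$, $s=K=1$ and $d=0$. Then (a) holds, but
$$v=\sum_{j,n}\binom{j+n}{j}^2(-t)^j(-z)^n=\big((1+t+z)^2-4tz\big)^{-1/2}.$$
This is singular on $\sqrt z=\sqrt t+i$, which meets every $\hat S_0\times\hat S_0$. So (c) and (f) fail. Since $\tilde v=1/(1+t+z)$, condition (g) holds. This also disproves the equivalence of the two notions conjectured in [M, Remark 7].

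In fact every excluded parameter value has a counterexample.

**Proposition C.** *Fix any $p,\kappa,m_1,m_2$, and $K$ or $s$, as above. Let $\beta=1$ and $d=0$.*

1. *Let $\lambda=\zeta^q+1$. Then (i)⇒(ii) fails if $Ks_1<1$, and (a)⇒(b) fails if $s_1<0$.*
2. *Let $\lambda=\zeta^q$. Then (i)⇒(iv) fails if $s_1\ge2$. Both (a)⇒(c) and (a)⇒(f) fail if $q(s+s_2)\ge2$. Finally, (a)⇒(g) fails if $qs_2\ge2$ and $s_1\ge0$.*

Within the range $s_1<0$, where the general statement is already false, I do not decide (a)⇒(g) for monomials with $qs_2\ge2$.

## 2. Three lemmas

Fix $\rho>0$ and $p$ equally spaced directions $\delta_l$. Let $\Omega$ denote the union of a disc about $0$ and $p$ congruent infinite sectors bisected by these directions. For $X=\Omega$, $\Omega\times D$ or $\Omega\times\Omega$, let $\mathcal E(X)$ consist of the convergent series that continue to some such $X$ with bound $C\exp(C|\tau|^\rho+C|x|^\rho)$.

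Each $X$ is stable under the *contractions* $(\tau,x)\mapsto(y\tau,y'x)$, where $0\le y,y'\le1$. It is also stable under rotation of $\tau$ by $2\pi/p$. Averaging over these rotations shows that $\mathcal E(X)$ is preserved if we keep only the powers of $\tau$ in one residue class modulo $p$.

Put $\Theta_k=x^k\partial_x^k/k!$, and let $F\in\mathcal E(X)$. After shrinking $X$ once, Cauchy's inequality on the disc of radius $c|x|$ about $x$ gives
$$|\Theta_kF|\le C^{k+1}\exp(C|\tau|^\rho+C|x|^\rho)\qquad(k\ge0). \tag{2}$$
In particular $x\partial_x$, and likewise $\tau\partial_\tau$, preserves $\mathcal E(X)$.

The first lemma is Hadamard's contour argument. The choice of ray is the one used in [M, Lemma 4], but here there is no symbol.

**Lemma 1.** *Let $\mu_0,\mu_1,\mu_2$ be kernel moment functions of the same order $\sigma<2$, and let $f=\sum f_nw^n\in\mathcal E(\Omega)$. Then*
$$F=\sum_{j,n}f_{j+n}\frac{\mu_0(j+n)}{\mu_1(j)\mu_2(n)}\,\tau^jx^n$$
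*lies in $\mathcal E(\Omega\times D)$. If $p\sigma<2$, it lies in $\mathcal E(\Omega\times\Omega)$.*

*Proof.* We may assume that $f$ and its bound extend beyond the closure of $\Omega$. Let $\Omega$ have radius $r$ and small half-opening $4\epsilon$. For $R>r$ and small $\tau,x$, Cauchy's formula gives
$$F=\frac1{2\pi i}\int_{\partial(\Omega\cap\{|w|<R\})}f(w)\,G_w\,\frac{dw}w,\qquad G_w=\sum_{j,n}\frac{\mu_0(j+n)}{\mu_1(j)\mu_2(n)}\frac{\tau^jx^n}{w^{j+n}}. \tag{3}$$
By (K1), $|G_w|\le C$ for $|\tau|,|x|<c|w|$. By (K2), for small $\tau,x$,
$$G_w=\int_0^{\infty e^{-i\theta}}E_{\mu_1}(\tau\xi)\,E_{\mu_2}(x\xi)\,e_{\mu_0}(w\xi)\,\frac{d\xi}\xi\qquad\text{if }\ |\theta-\arg w|\le\frac{\pi\sigma}2-2\epsilon. \tag{4}$$

Take two of the given directions $\delta,\delta'$, with $\delta=\delta'$ unless $p\sigma<2$. For small $\epsilon$, the open arcs of half-length $\pi\sigma/2+2\epsilon<\pi$ centred at $\delta$ and $\delta'$ are equal or disjoint.

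Let $w\in\partial\Omega$. If $\arg w$ lies in one of these arcs, let $\theta$ be the nearer endpoint of that arc. Otherwise let $\theta=\arg w$. Since $\arg w$ is at least $4\epsilon$ from $\delta$ and $\delta'$, this $\theta$ is allowed in (4). It lies outside both open arcs.

On this ray, $E_{\mu_1}(\tau\xi)$ is bounded if $|\arg\tau-\delta|<\epsilon$. If instead $|\tau|$ is small, its growth is absorbed by the decay of $e_{\mu_0}(w\xi)$, because $|w|\ge r$. The same holds for $x$ and $\delta'$. Thus $G_w$ is holomorphic and bounded on a fixed $\hat S_\delta\times\hat S_{\delta'}$, uniformly in $w\in\partial\Omega$. It is continuous in $w$ by Vitali's theorem.

Hence (3) continues $F$ to the part of this domain where $|\tau|,|x|<cR$, with $|F|\le CR\exp(CR^\rho)$. Take $R=2r+(|\tau|+|x|)/c$. ∎

In the next lemma, part 1 is essentially [M, Corollary 1], which is deduced there from the main theorem; see also [IM]. Part 2 uses the beta integral as in [M, Lemma 1]. A *form* means a linear form in $(j,n)$ with nonnegative coefficients.

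**Lemma 2.** *The space $\mathcal E(X)$ is preserved when the coefficient of $\tau^jx^n$ is multiplied by*

1. *$m(j)$ or $m(n)$, where $m$ is a moment function of order $0$;*
2. *$\Gamma(1+\ell)\Gamma(1+\ell')/\Gamma(1+\ell+\ell')$, where $\ell,\ell'$ are forms.*

*Proof.* (1) Write $m=\mu_0/\mu_1$. After replacing $\tau$ by $\tau^N$ and $\mu_k(u)$ by $\mu_k(u/N)$, we may assume that the common order is less than $2$. Now use Lemma 1 at $x=0$. The kernel in (3) does not depend on $f$, so a second variable can be carried along as a parameter. For a variable confined to $D$, the bound $m(n)\le C^{n+1}$ suffices.

(2) The multiplier equals $(1+\ell+\ell')\int_0^1y^\ell(1-y)^{\ell'}dy$. It acts as an average over contractions, followed by a linear combination of $1$, $\tau\partial_\tau$ and $x\partial_x$. ∎

Let $\mathcal B_M$ divide the coefficient of $\tau^jx^n$ by $M(j,n)$. Call $M$ a *$\sigma$-weight* if it is a finite product of factors $\Gamma(1+\ell)$ whose forms $\ell$ add up to $\sigma(j+n)$, where $\sigma>0$. The basic example is $\Gamma_\sigma(j)\Gamma_\sigma(n)$.

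The last lemma follows the classical Taylor-series proof that Borel summability survives composition; see [Sa].

**Lemma 3.** *Let $M$ be a $\sigma$-weight, and let $g(\tau,x)$ and $\psi(x)=x+O(x^2)$ be convergent. Suppose that $\rho\sigma\ge1$, or else that $\psi=x$ and $g$ is a polynomial. If $X$ is $\Omega\times D$ or $\Omega\times\Omega$, and $U$ is a formal series, then*
$$\mathcal B_MU\in\mathcal E(X)\quad\Longrightarrow\quad\mathcal B_M\big(g\,U(\tau,\psi(x))\big)\in\mathcal E(X).$$

*Proof.* Write $\psi=x(1+h)$, with $h(0)=0$. Taylor's formula gives
$$g\,U(\tau,\psi)=\sum_kgh^k\,\Theta_kU=\sum_{a,b\ge0}\ \sum_{k\le b}c_{kab}\,\tau^ax^b\,\Theta_kU. \tag{5}$$
Here $|c_{kab}|\le C^{1+a+b}$, by Cauchy's inequality on a polydisc where $|h|\le1$.

For $\xi\ge0$ and $\eta>0$,
$$\frac{\Gamma(1+\xi)\Gamma(1+\eta)}{\Gamma(1+\xi+\eta)}=\int_0^1y^\xi\,\eta(1-y)^{\eta-1}dy .$$
This is the average of $y^\xi$ for a probability measure depending only on $\eta$. For $\eta=0$ use the point mass at $1$. Apply this to each factor of $M$, with $\xi=\ell(j,n)$ and $\eta=\ell(a,b)$. We obtain
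$$\mathcal B_M(\tau^ax^bW)=\frac{\tau^ax^b}{M(a,b)}\times\big(\text{an average of }\mathcal B_MW\text{ over contractions}\big). \tag{6}$$
Since the integrals are at most $1$, we also get $M(a,b)\ge M(a,0)M(0,b)\ge C^{-1-a-b}(a!\,b!)^\sigma$.

The operators $\Theta_k$ and $\mathcal B_M$ commute. By (2) and (6), the transform of (5) is therefore majorised on a smaller $X$ by
$$\exp(C|\tau|^\rho+C|x|^\rho)\sum_{a,b}\frac{C^{1+a+b}|\tau|^a|x|^b}{(a!\,b!)^\sigma}.$$
The sum converges locally uniformly and is at most $C\exp(C|\tau|^{1/\sigma}+C|x|^{1/\sigma})$. This proves the lemma if $\rho\sigma\ge1$. In the other case (5) is a finite sum. ∎

## 3. Proof of Theorem A

**Normalisation.** Put
$$\tau^p=\lambda_0t,\qquad x^\kappa=z,\qquad \rho=pK,\qquad \delta_l=\theta_l/\kappa,\qquad \sigma=s_1/p=s_2/\kappa .$$
Thus $\rho\sigma=Ks_1$ and $p\sigma=s_1$. Replacing $\kappa$ and $p$ by $N\kappa$ and $Np$ changes neither $u$ nor any condition, so we may assume $\sigma<2$. As $\lambda_0$ has been absorbed in $\tau$, we may take $\Lambda=x^{-p}(1+O(x))$.

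Clearly (iv)⇒(ii)⇒(iii). For the other implications we may assume $\beta=1$. Indeed, (1) arises from that case by applying $t^{\beta-1}\partial_t^{\beta-1}/(\beta-1)!$. This polynomial in $\tau\partial_\tau$ preserves $\mathcal E(X)$. Conversely, (iii) for $\beta$ gives (iii) for $\beta=1$ on dividing by $t^{\beta-1}$ and integrating $\beta-1$ times.

Let $T_j$ be either the $j$-th iterate of $A\mapsto[\Lambda A]_+$ or the map $A\mapsto[\Lambda^jA]_+$, according to the reading of (1). Put
$$U(\tau,x)=\sum_{j\ge0}\tau^{pj}(T_jA)(x),\qquad \mathcal A=\{f:\ \mathcal B_{\Gamma_\sigma}f\in\mathcal E(\Omega)\}.$$
By Lemma 2(1) we may replace $m_1(j/p)$ by $\Gamma_\sigma(j)$ and $m_2(n/\kappa)$ by $\Gamma_\sigma(n)$. With $M_0=\Gamma_\sigma(j)\Gamma_\sigma(n)$, the conditions become:

- (i) $A\in\mathcal A$;
- (ii) $\mathcal B_{M_0}U\in\mathcal E(\Omega\times D)$;
- (iii) the coefficients of $1,x,\dots,x^{p-1}$ in $U$ lie in $\mathcal A$;
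- (iv) $\mathcal B_{M_0}U\in\mathcal E(\Omega\times\Omega)$.

Assume for now that $\rho\sigma\ge1$. Lemma 3, applied to series in $x$ alone, shows that $\mathcal A$ is stable under multiplication by convergent series and under convergent substitutions $x+O(x^2)$.

**Step 1: the identity.** Let $Y=\Lambda^{-1/p}=x+O(x^2)$, and let $\psi$ be its inverse under composition. Put
$$B=A\circ\psi=\sum_nb_nx^n,\qquad B_r(\tau)=\sum_kb_{pk+r}\tau^{pk+r}\quad(0\le r<p).$$
Then (i) holds if and only if $B\in\mathcal A$, and this holds if and only if all $B_r\in\mathcal A$. We claim that
$$\boxed{\,U(\tau,\psi(x))=H(\tau,x)+\sum_{r=0}^{p-1}B_r(\tau)R_r(\tau,x)\,} \tag{7}$$
where
$$H=\sum_{j,n\ge0}b_{pj+n}\tau^{pj}x^n,\qquad R_r=\sum_{j\ge1}\tau^{pj-r}\,(T_jY^r)(\psi(x)).$$

Each coefficient of either side is a finite linear combination of the $b_n$. So it is enough to check $B=x^{pk+r}$, that is, $A=Y^{pk+r}$. Since $\Lambda=Y^{-p}$, both readings give
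$$T_jA=Y^{p(k-j)+r}\quad(j\le k),\qquad T_jA=T_{j-k}Y^r\quad(j>k).$$
The first terms make up $H$ and the others make up $B_rR_r$. This proves (7).

The $R_r$ vanish at $\tau=0$. They also converge: in the norm $\|\sum c_nx^n\|=\sum|c_n|\eta^n$, with $\eta>0$ small, we have $\|T_jY^r\|\le\|\Lambda\|^j\|Y^r\|$.

**Step 2: (i) implies (ii) and (iv).** Assume (i), and let $M$ be any $\sigma$-weight. By Lemma 2(1), $\mathcal B_M(B_r(\tau))\in\mathcal E(X)$. Use Lemma 3 to multiply by $R_r$, and then to substitute $Y(x)$ for $x$ in (7). This gives
$$\mathcal B_MH\in\mathcal E(X)\quad\Longrightarrow\quad\mathcal B_MU\in\mathcal E(X). \tag{8}$$
Now apply Lemma 1 with $f=\mathcal B_{\Gamma_\sigma}B$ and $\mu_0=\mu_1=\mu_2=\Gamma_\sigma$. Keeping the powers of $\tau$ divisible by $p$ turns $F$ into $\mathcal B_{M_0}H$. So (8) gives (ii), and it gives (iv) if $p\sigma<2$.

**Step 3: (iii) implies (i).** For $n<p$, the coefficient of $x^n$ in $U(\tau,\psi(x))$ is a constant linear combination of the first $n+1$ coefficients of $U$. By (iii) it lies in $\mathcal A$. Multiply it by $\tau^n$ and use (7):
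$$B_n+\sum_{r<p}\tau^nR_{rn}(\tau)\,B_r\in\mathcal A\qquad(0\le n<p),$$
where $R_{rn}$ is the coefficient of $x^n$ in $R_r$. The matrix of this system is convergent and equals $I+O(\tau)$, so it has a convergent inverse. Hence all $B_r\in\mathcal A$, which is (i).

Finally, if $\lambda$ is a monomial, then $Y=\psi=x$ and $R_r=0$. Only the polynomial case of Lemma 3 is then used, so the assumption $\rho\sigma\ge1$ is not needed. ∎

**Remark.** In [M, Definition 13], $\lambda(\partial_{m_2,z})$ is written as an integral over $|w|=\varepsilon$ and a ray $|\zeta|\ge r_0$. Take $\arg\zeta=-\arg w$, substitute $\eta=\zeta w$, and integrate in $w$ first. The result is $[\Lambda A_\varepsilon]_+$, where $A_\varepsilon$ has coefficients
$$\frac{a_n}{m_2(n/\kappa)}\int_{r_0\varepsilon}^\infty\eta^{n/\kappa-1}e_{m_2}(\eta)\,d\eta .$$
Our operator is the coefficientwise limit as $\varepsilon\to0$, which is needed for the symbol $1$ to act as the identity. Keeping the cut-off in the solution formula of [M, Lemma 3] only replaces $A$ by $A_\varepsilon$. For convergent $\varphi$, the difference $A-A_\varepsilon$ converges, so it lies in $\mathcal A$ when $Ks_1\ge1$. Theorem A then holds for that formula too.

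## 4. Proof of Theorem B

The series $v$ has the form (1), with the same $A$, with data $\mathcal B_{\Gamma_s,z}\varphi$, and with moment functions $m_1\Gamma_{1/K}$ and $m_2\Gamma_s$. Their orders are
$$\bar s_1=s_1+1/K=q(s+s_2),\qquad \bar s_2=s+s_2 .$$
The inequality $K\bar s_1\ge1$ means $s_1\ge0$. So Theorem A gives (a)⇔(b), and it gives (a)⇒(c) if $q(s+s_2)<2$. Trivially (c)⇒(b).

Condition (e) is (b) written for Banach-valued functions. The moment function $\Gamma_{1/(qK)}\Gamma_{s_1/q-s_2}$ has order $s$, so (a)⇔(d) by Lemma 2(1).

Now let $s>0$ and $qs_2\ge s_1$. Then $qK\le1/s$, so (c)⇒(f)⇒(b).

For fixed $n$, the coefficients of $z^{n/\kappa}$ in $v$ and $\tilde v$ differ by a constant factor and the multiplier $\Gamma(1+sn/\kappa+j/K)/\Gamma(1+j/K)$, which has order $0$. By Lemma 2(1), (g) implies (iii) for $v$, and hence (a).

It remains to prove (a)⇒(g) when $qs_2<2$. Use the notation of §3 for $v$, again with $\beta=1$. Thus $\sigma=(s+s_2)/\kappa$. Put $\sigma_1=s_1/p$ and $\sigma_2=s_2/\kappa$, so that $\sigma_1\le\sigma_2<\sigma$. By Lemma 2(1) it suffices to show that $\mathcal B_MU\in\mathcal E(\Omega\times\Omega)$ for
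$$M=\Gamma_{\sigma_1}(j)\,\Gamma_{\sigma_2}(n)\,\Gamma\big(1+(\sigma-\sigma_1)j+(\sigma-\sigma_2)n\big).$$

Choose $\gamma$ with $\max(0,\sigma_2)<\gamma<\min(\sigma,2/p)$. Apply Lemma 1 with all $\mu_k=\Gamma_\gamma$ and with $f=\mathcal B_{\Gamma_\gamma\Gamma_{\sigma-\gamma}}B$, which lies in $\mathcal E(\Omega)$ by Lemma 2(1). As in Step 2, we get
$$\mathcal B_{M'}H\in\mathcal E(\Omega\times\Omega),\qquad M'=\Gamma_\gamma(j)\,\Gamma_\gamma(n)\,\Gamma_{\sigma-\gamma}(j+n).$$
By Lemma 2(1), replace $\Gamma_\gamma(j)$ by $\Gamma_{\sigma_1}(j)\Gamma_{\gamma-\sigma_1}(j)$, and $\Gamma_\gamma(n)$ by $\Gamma_{\sigma_2}(n)\Gamma_{\gamma-\sigma_2}(n)$. By Lemma 2(2), merge the three factors that involve $\gamma$. This turns $M'$ into $M$, so $\mathcal B_MH\in\mathcal E(\Omega\times\Omega)$.

If $\lambda$ is a monomial, then $U=H$ and we are done. Otherwise $s_1\ge0$, so $M$ is a $\sigma$-weight and (8) applies. ∎

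## 5. Proof of Proposition C

This section is not needed for Theorems A and B.

**Part 1.** By the first paragraph of §4, it suffices to treat Theorem A. Take $\varphi=1$, so that (i) holds and $u=m_1(0)\sum t^j/m_1(j)$. By Lemma 2(1), condition (ii) would put the Mittag-Leffler function $\sum t^j/\Gamma(1+s_1j)$ in $\mathcal O^K(\hat S_0)$. This function is asymptotic to $s_1^{-1}\exp(t^{1/s_1})$ as $t\to+\infty$. So (ii) forces $Ks_1\ge1$.

**Part 2.** Put $\alpha=p\sigma$. This is $s_1$ in Theorem A and $q(s+s_2)$ in Theorem B. Take
$$A=\sum_n\Gamma(1+\alpha n)(-x^p)^n.$$
Then $\mathcal B_{\Gamma_\sigma}A=1/(1+x^p)$, so (i), respectively (a), holds. With $Z=x^p$,
$$U=\sum_{j,n}\Gamma(1+\alpha j+\alpha n)(-t)^j(-Z)^n .$$

Work in the variables $(t,Z)$. Each condition to be refuted implies that $\mathcal B_MU$ continues to some $\hat S_0\times\hat S_0$ with finite exponential order, where
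$$M=\Gamma_{\alpha_1}(j)\,\Gamma_{\alpha_2}(n)\,\Gamma\big(1+(\alpha-\alpha_1)j+(\alpha-\alpha_2)n\big).$$
Here $\alpha_1=\alpha_2=\alpha$ for (iv), (c) and (f), while $(\alpha_1,\alpha_2)=(s_1,qs_2)$ for (g). In all cases $0\le\alpha_1\le\alpha$ and $2\le\alpha_2\le\alpha$.

By Lemma 2 we may split $\Gamma_2(n)$ off from $\Gamma_{\alpha_2}(n)$ and merge all the other factors. Hence
$$G(t,Z)=\sum_{j,n}\binom{\alpha(j+n)}{2n}(-t)^j(-Z)^n$$
would be holomorphic on some $\hat S_0\times\hat S_0$. We show that it is not.

Put $\gamma=\alpha/2\ge1$, and let $\omega(y)=1+y+\cdots$ solve $y=(\omega-1)\omega^{-\gamma}$. Lagrange's formula [GKP, (5.61)] states that
$$\sum_k\binom{\gamma k+a}{k}y^k=\omega^ah(\omega),\qquad h(\omega)=\frac{\omega}{\gamma-(\gamma-1)\omega}.$$
Take $a=\alpha j$, keep the even $k$, and sum over $j$. Near the origin this gives
$$G=\frac12\sum_\pm\frac{h(\omega_\pm)}{1+t\,\omega_\pm^\alpha},\qquad \omega_\pm=\omega(\pm i\sqrt Z). \tag{9}$$

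For $0\le\phi<\pi/(2\gamma)$, consider the arc
$$\omega=e^{i\phi}\frac{\cos\gamma\phi}{\cos((\gamma-1)\phi)},\qquad\text{on which}\qquad \omega-1=ie^{i\gamma\phi}\frac{\sin\phi}{\cos((\gamma-1)\phi)}.$$
Along it, $y$ runs over the imaginary axis from $0$ to $i\infty$, and $dy/d\omega=\omega^{-\gamma}/h(\omega)\ne0$. So $\omega_+$ continues along $Z>0$, is non-real there, and tends to $0$ as $Z\to\infty$. Also $\omega_-=\overline{\omega_+}$.

Comparing Taylor coefficients in $t$ shows that (9) persists for every $Z>0$. The two summands have poles at
$$t=-\omega_\pm^{-\alpha}=\frac{Z}{(1-\omega_\pm)^2}.$$
For large $Z$ these poles are distinct, so they do not cancel, and their arguments tend to $0$. They therefore lie in $\hat S_0$, a contradiction. ∎

## References

- [B1] W. Balser, *Divergent solutions of the heat equation: on an article of Lutz, Miyake and Schäfke*, Pacific J. Math. 188 (1999), 53–63.
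- [B2] W. Balser, *Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations*, Springer, 2000.
- [B3] W. Balser, *Summability of power series in several variables, with applications to singular perturbation problems and partial differential equations*, Ann. Fac. Sci. Toulouse Math. (6) 14 (2005), 593–608.
- [BY] W. Balser and M. Yoshino, *Gevrey order of formal power series solutions of inhomogeneous partial differential equations with constant coefficients*, Funkcial. Ekvac. 53 (2010), 411–434.
- [GKP] R. Graham, D. Knuth and O. Patashnik, *Concrete Mathematics*, 2nd ed., Addison-Wesley, 1994.
- [IM] K. Ichinobe and S. Michalik, *On the summability and convergence of formal solutions of linear q-difference-differential equations with constant coefficients*, arXiv:2301.10331.
- [LMS] D. A. Lutz, M. Miyake and R. Schäfke, *On the Borel summability of divergent solutions of the heat equation*, Nagoya Math. J. 154 (1999), 1–29.
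- [M0] S. Michalik, *Analytic solutions of moment partial differential equations with constant coefficients*, Funkcial. Ekvac. 56 (2013), 19–50.
- [M] S. Michalik, *Summability of formal solutions of linear partial differential equations with divergent initial data*, arXiv:1303.1555. Statements and numbering refer to the arXiv version.
- [M2] S. Michalik, *Analytic and summable solutions of inhomogeneous moment partial differential equations*, arXiv:1505.06724.
- [MT] S. Michalik and B. Tkacz, *The Stokes phenomenon for some moment partial differential equations*, arXiv:1806.03520.
- [Sa] D. Sauzin, *Introduction to 1-summability and resurgence*, arXiv:1405.0356.
- [Sz] J. Sanz, *Summability in a direction of formal power series in several variables*, Asymptot. Anal. 29 (2002), 115–141.
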